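\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

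\title[The Szeg\H{o}--Weinberger problem in higher rank]
{The Szeg\H{o}--Weinberger problem\\ in symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a symmetric space of noncompact type. In rank one, geodesic balls
maximize the first nonzero Neumann eigenvalue at fixed volume, and Meng recently
proved the corresponding full reciprocal-sum inequality. We study the
maximization problem in arbitrary rank.

For every $M$ of rank at least two we prove
\[
 \sup_{|\Omega|=V}\mu_1(\Omega)=\frac{\Lambda(M)+o(1)}{(\log V)^2}
 \qquad(V\to\infty),
\]
and we identify $\Lambda(M)$ by a Euclidean variational problem on a simplex in
the Weyl chamber. In rank two the constant is explicit, and a polygonal domain
is optimal up to a bounded factor in volume. Geodesic balls miss the supremum by
a power of $V$.

On $\mathrm{SL}(n,\R)/\mathrm{SO}(n)$, and on all products of spaces of type $A$
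and of rank one, we obtain an exact result at every volume. Averaging a density
about a suitable center never decreases $\mu_1$, and the problem relaxed to
densities has an isotropy-invariant maximizer. Both results rest on a sharp
bound for the angle between the function spaces of two partial flag manifolds.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded Lipschitz domain $\Omega$ in a Riemannian manifold $M$ of dimension
$m$, denote by $0=\mu_0(\Omega)<\mu_1(\Omega)\le\mu_2(\Omega)\le\cdots$ the
eigenvalues of
\[
 -\Delta u=\mu u\quad\text{in }\Omega,\qquad
 \partial_\nu u=0\quad\text{on }\partial\Omega .
\]
The Szeg\H{o}--Weinberger problem asks for the value of
\[
 \mu^*(V)=\sup\{\mu_1(\Omega):|\Omega|=V\}
\]
and for the shapes that realize it. The answer is a ball in Euclidean space
\cite{Sz,We}, in real hyperbolic space and within a hemisphere \cite{AB95}; see
\cite{YL} for spherical domains of at most half the total volume. Aithal and
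Santhanam \cite{AS} showed that it is a ball in every noncompact rank-one
symmetric space. The stronger inequality
\begin{equation}\label{eq:AB}
 \sum_{j=1}^m\frac1{\mu_j(\Omega)}\ge\frac m{\mu_1(B)},\qquad |B|=|\Omega|,
\end{equation}
where $B$ is a geodesic ball, was conjectured by Ashbaugh and Benguria
\cite{AB93}. It was proved by He, Li and Tang \cite{HLT} in $\R^m$ and by You and
Zhang \cite{YZ} in hyperbolic space. Following partial results of Meng and Wang
\cite{MW}, Meng \cite{Me} established it in all noncompact rank-one symmetric
spaces.

All these proofs transplant the eigenfunctions of a ball, and they use that the
isotropy group is transitive on spheres. In higher rank the variables do not
separate, and there is no evident candidate for the maximizer. The closest
earlier result that we know is coarse. Hume, Mackay and Tessera \cite{HMT},
extending work of Benjamini, Schramm and Tim\'ar \cite{BST} on products of trees,
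proved that the $L^2$ Poincar\'e profile of a higher-rank symmetric space has
order $V/\log V$. This gives the order $(\log V)^{-2}$ for a discretization of
$\mu^*(V)$. The profile is defined only up to multiplicative constants, so it
determines neither the sharp bound nor the extremal shapes.

In this paper we find the sharp large-volume bound in every symmetric space of
noncompact type and higher rank, together with domains that attain it
asymptotically. For a class of spaces that includes
$\mathrm{SL}(n,\R)/\mathrm{SO}(n)$ we also prove an exact symmetrization theorem.

\subsection{Main results}

Throughout, $M=G/K$ is a symmetric space of noncompact type and rank $r$,
possibly reducible, with base point $o$. Let $\fa^+\subset\fa$ be a closed Weyl
chamber, with positive roots $\Sigma^+$, multiplicities $m_\alpha$ and simple
roots $\alpha_1,\dots,\alpha_r$. Put
\[
 h=\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad
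 \Delta=\{H\in\fa^+:h(H)=1\},\qquad \Delta_i=\Delta\cap\ker\alpha_i .
\]
From now on $\Delta$ denotes this Euclidean simplex of dimension $r-1$.

As in \cite{BMO}, we also allow \emph{densities}, that is, measurable functions
$\sigma:M\to[0,1]$ of mass $|\sigma|=\int\sigma\in(0,\infty)$. Set
\begin{equation}\label{eq:mu}
 \mu_1(\sigma)=\inf_{u\in C_c^\infty(M)}\frac{\int|\nabla u|^2\sigma}{\Var_\sigma u},
 \qquad \Var_\sigma u=\min_{c\in\R}\int(u-c)^2\sigma .
\end{equation}
All quotients are taken over functions with nonzero denominator. We have
$\mu_1(1_\Omega)=\mu_1(\Omega)$, so that
\[
 \mu^*(V)\le\bar\mu(V):=\sup\{\mu_1(\sigma):|\sigma|=V\}.
\]

Let $r\ge2$, and let $w$ be a smooth positive probability density on the closed
simplex $\Delta$. Define
\[
 \lambda_\Delta(w)=\min_\Phi\frac{\int_\Delta|D\Phi|^2w}{\int_\Delta|\Phi|^2w},
 \qquad
 \nu_\Delta(w)=\min_{f\in H^1(\Delta)}\frac{\int_\Delta|\nabla f|^2w}{\Var_wf}.
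\]
The first minimum is over $\Phi\in H^1(\Delta;\fa)$ with $\alpha_i(\Phi)=0$ on
$\Delta_i$ for every $i$, and $|D\Phi|$ is the Hilbert--Schmidt norm. Put
\begin{equation}\label{eq:Lambda}
 \Lambda(M)=\sup_w\min\{\lambda_\Delta(w),\nu_\Delta(w)\}.
\end{equation}
This number is positive, because no nonzero constant $\Phi$ satisfies the
boundary conditions. It is finite, as the choice $\Phi(x)=x/|x|$ shows.

\begin{theorem}[Sharp bound in higher rank]\label{thm:main}
If $r\ge2$, then
\[
 \lim_{V\to\infty}(\log V)^2\mu^*(V)=\lim_{V\to\infty}(\log V)^2\bar\mu(V)=\Lambda(M).
\]
The value is approached by the domains
\begin{equation}\label{eq:OmegaT}
 \Omega_{T,w}=\{k\,e^{sx}o:\ k\in K,\ x\in\Delta,\ 0\le s<T+\log w(x)\},
\end{equation}
where $T\to\infty$ and $w$ runs through a maximizing sequence in \eqref{eq:Lambda}.
\end{theorem}

In rank two the result is explicit and considerably more precise. Let
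$\cP_T=\{ke^Ho:k\in K,\ H\in\fa^+,\ h(H)<T\}$. This domain meets each maximal
flat through $o$ in a polygon.

\begin{theorem}[Rank two]\label{thm:two}
Let $r=2$. Let $\theta\in\{\frac\pi2,\frac\pi3,\frac\pi4,\frac\pi6\}$ be the
angle of the Weyl chamber and $L$ the length of $\Delta$. Then
$\Lambda(M)=\theta^2/L^2$, and
\begin{equation}\label{eq:two}
 \mu^*(V)=\frac{\theta^2}{L^2\bigl(\log V-\log\log V+O(1)\bigr)^2}.
\end{equation}
The same formula holds for $\bar\mu(V)$. Moreover, there is $C=C(M)$ such that,
for $T\ge C$,
\begin{equation}\label{eq:polygon}
 |\Omega|\ge C|\cP_T|\quad\Longrightarrow\quad\mu_1(\Omega)\le\mu_1(\cP_T).
\end{equation}
\end{theorem}

The next theorem holds at every volume. For $g\in G$ write
\[
 \sigma_g(x)=\int_K\sigma(gkx)\,dk
\]
for the average of $\sigma$ about the point $go$, moved back to $o$. It is a
$K$-invariant density of the same mass.

\begin{theorem}[Exact symmetrization]\label{thm:sym}
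Suppose that each irreducible factor of $M$ has rank one or is one of
\[
 \mathrm{SL}(n,\R)/\mathrm{SO}(n),\quad \mathrm{SL}(n,\C)/\mathrm{SU}(n),\quad
 \mathrm{SL}(n,\mathbb H)/\mathrm{Sp}(n),\quad E_{6(-26)}/F_4 .
\]
Then for every density $\sigma$ there is $g\in G$ such that
\[
 \mu_1(\sigma)\le\mu_1(\sigma_g).
\]
For every $V>0$, the supremum $\bar\mu(V)$ is attained by a $K$-invariant density.
\end{theorem}

Finally, the theorems of \cite{AS} and \cite{Me} characterize rank one.

\begin{corollary}\label{cor:balls}
If $r\ge2$, there are $c,C>0$ with $\mu_1(B_R)\le C|B_R|^{-c}$ for large $R$.
Consequently each of the inequalities $\mu_1(\Omega)\le\mu_1(B)$ and
\eqref{eq:AB} holds for all bounded smooth domains in $M$ if and only if $r=1$.
\end{corollary}

\subsection{Structure of the proof}

An invariant density $\sigma$ determines two eigenvalues on the Weyl chamber. The
first, $\nu(\sigma)$, comes from invariant functions. The second,
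$\lambda(\sigma)$, comes from equivariant maps $M\to T_oM$. For an arbitrary
density we find a center such that
\begin{equation}\label{eq:introcenter}
 \mu_1(\sigma)\le\min\{\lambda(\sigma_g),\nu(\sigma_g)\}.
\end{equation}
This extends Weinberger's centering argument. The trial map is not fixed in
advance: it is a ground state of the averaged density, and it varies with the
center.

For the opposite inequality we must control all the other representations of $K$.
On the $i$th wall of the chamber, the angular part of a function descends to a
partial flag manifold. We show that the corresponding subspaces of $L^2$ meet at
exactly the angles of the walls. It follows that a certain convex cone is
preserved by all wall projections, so that each angular mode is dominated by an
$\fa$-valued one. This comparison is exact in type $A$, and it is asymptotically
exact in every space.

Several ideas come from elsewhere. The angle theorem is proved by differentiating
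an extremal function, as in Klartag's argument for convex bodies \cite{Kl}, with
the indefinite Killing form in place of convexity. Radon transforms between
Grassmannians, which give special cases, have been studied by explicit harmonic
analysis; see \cite{Zh}. The comparison of a subspace arrangement with a Coxeter
chamber is due to Kassabov \cite{Ka}. Domination by an invariant convex set
follows Beurling--Deny and Ouhabaz \cite{Ou}. Lemma~\ref{lem:W} is a root-system
version of an argument in \cite{ABH}, and Proposition~\ref{prop:A} is related to
the Aldous-type spectral gap problems of \cite{AP}.

Section~\ref{sec:geo} fixes the polar geometry, and Section~\ref{sec:walls}
proves the angle theorem. Inequality \eqref{eq:introcenter} is established in
Section~\ref{sec:center}, and the angular comparison in Section~\ref{sec:comp}.
Theorems~\ref{thm:sym}, \ref{thm:main} and \ref{thm:two} are proved in
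Sections~\ref{sec:sym}, \ref{sec:large} and \ref{sec:two}, respectively.
Section~\ref{sec:end} contains the corollary and some open questions.

\section{Polar geometry and the reduced quotients}\label{sec:geo}

\subsection{Notation and normalization}

For the structure theory we refer to \cite{He,Kn}. Take $G$ to be the identity
component of the isometry group, and write $\fg=\fk\oplus\fp$ with $\fp=T_oM$.
The metric on $\fp$ extends to an invariant symmetric form on $\fg$ that is
negative definite on $\fk$. We use its negative as the inner product on $\fk$.
Linear forms on $\fa$ are identified with vectors. Recall that
\[
 \ip{\alpha_i}{\alpha_j}\le0\quad(i\ne j),\qquad \ip h{\alpha_i}>0 .
\]
Unless indicated otherwise, positive constants $c,C$ depend only on $M$.

Let $Z$ be the centralizer of $\fa$ in $K$, and let $\cH=L^2(K/Z;\R)$ with the
invariant probability measure. In the coordinates $x=ke^Ho$ the volume element is
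a constant multiple of $J(H)\,dH\,dk$, where
\[
 J(H)=\prod_{\alpha\in\Sigma^+}\sinh^{m_\alpha}\alpha(H)\le e^{h(H)} .
\]
The points for which $H$ lies on a wall form a closed set of codimension at least
two.

Write $\fk=\mathfrak z\oplus\bigoplus_{\alpha\in\Sigma^+}\fk_\alpha$. Choose
orthonormal bases $E_{\alpha,j}$ of $\fk_\alpha$, viewed as left-invariant vector
fields, and set
\[
 \cE_\alpha(v)=\sum_j\int_K|E_{\alpha,j}v|^2\,dk,\qquad
 \cE_H(v)=\sum_{\alpha\in\Sigma^+}\frac{\cE_\alpha(v)}{\sinh^2\alpha(H)} .
\]
A function $u$ on $M$ gives a map $U:\fa^+\to\cH$, $U(H)(k)=u(ke^Ho)$, and
\begin{equation}\label{eq:polar}
 \int_K|\nabla u|^2(ke^Ho)\,dk=\|DU(H)\|^2+\cE_H(U(H)).
\end{equation}

\subsection{Equivariant trial maps}

For $\Phi:\fa^+\to\fa$ define $F_\Phi(ke^Ho)=\Ad(k)\Phi(H)$ on the regular set.
Since $|[E_{\alpha,j},\Phi]|=|\alpha(\Phi)|$,
\begin{equation}\label{eq:e}
 |\nabla F_\Phi|^2=e(\Phi):=|D\Phi|^2+\cW_H(\Phi),\qquad
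 \cW_H(\Phi)=\sum_{\alpha\in\Sigma^+}m_\alpha\frac{\alpha(\Phi)^2}{\sinh^2\alpha(H)} .
\end{equation}
The singular set is removable for $H^1$. Hence $F_\Phi\in H^1_{\rm loc}(M;\fp)$
whenever $\Phi$ is locally $H^1$ in the open chamber and
$(|\Phi|^2+e(\Phi))J$ is integrable on bounded sets. The mean of $F_\Phi$ on every
$K$-orbit is zero.

Call $\Phi$ \emph{admissible} if it is bounded and Lipschitz and
$\alpha_i(\Phi(H))=0$ whenever $\alpha_i(H)=0$. Then
$|\alpha(\Phi(H))|\le C_\Phi\,\alpha(H)$ for $\alpha\in\Sigma^+$, so $e(\Phi)$ is
bounded. For an invariant density $\sigma$, regarded as a function on $\fa^+$, put
\[
 \lambda(\sigma)=\inf_{\Phi\text{ admissible}}
 \frac{\int e(\Phi)\,\sigma J}{\int|\Phi|^2\sigma J},\qquad
 \nu(\sigma)=\inf_f\frac{\int|\nabla f|^2\sigma J}{\Var_{\sigma J}f},
\]
where $f$ runs over the bounded Lipschitz functions on $\fa^+$.

For any density, the inequality
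$\mu_1(\sigma)\Var_\sigma u\le\int|\nabla u|^2\sigma$ extends to all
$u\in H^1_{\rm loc}(M)$, by truncation, cutoff and mollification. In particular,
\begin{equation}\label{eq:trivial}
 \mu_1(\sigma)\le\min\{\lambda(\sigma),\nu(\sigma)\}\qquad\text{for invariant }\sigma .
\end{equation}
We also note that $\Phi(H)=H$ has $e(\Phi)\le m$, and so do its truncations
$H\min\{1,N/|H|\}$.

\subsection{Correction near the walls}

For $I\subset\{1,\dots,r\}$ let $p_I$ be the orthogonal projection of $\fa$ onto
$\bigcap_{i\in I}\ker\alpha_i$, and write $p_i=p_{\{i\}}$. Fix a smooth
$\zeta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on
$[1,\infty)$. For $\eta\ge1$ put $\zeta_i=\zeta(\alpha_i(H)/\eta)$ and
\[
 A_\eta(H)=\sum_I\Bigl(\prod_{i\in I}\zeta_i\prod_{i\notin I}(1-\zeta_i)\Bigr)p_I .
\]
This is a convex combination of projections, so its operator norm is at most one.
Since $|Y-p_IY|\le C\sum_{i\in I}|\alpha_i(Y)|$, every $Y\in\fa$ satisfies
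\begin{equation}\label{eq:A1}
 |A_\eta Y-Y|+\eta|(DA_\eta)Y|\le C\sum_{i:\,\alpha_i(H)\le\eta}|\alpha_i(Y)| .
\end{equation}
If $\alpha\in\Sigma^+$ and $\alpha(H)\le\eta/2$, then $\zeta_i=1$ for every simple
root occurring in $\alpha$, and hence $\alpha(A_\eta Y)=0$. Thus $A_\eta\Theta$ is
admissible for every bounded Lipschitz $\Theta$, and
\begin{equation}\label{eq:A2}
 \cW_H(A_\eta Y)\le Ce^{-\eta}|Y|^2 .
\end{equation}

\section{The wall projections}\label{sec:walls}

For $I\ne\emptyset$ let $G_I$ be the connected semisimple subgroup generated by
the root spaces of $\pm\alpha_i$, $i\in I$. Its maximal compact subgroup
$K_I=K\cap G_I$ is connected and normalized by $Z$, and $K_I/(Z\cap K_I)$ is the
full flag manifold of $G_I$. The formula
\[
 P_Iv(k)=\int_{K_I}v(kk')\,dk'
\]
defines an orthogonal projection of $\cH$ that commutes with left translations.
We abbreviate $K_i=K_{\{i\}}$ and $P_i=P_{\{i\}}$. If $u$ is continuous on $M$,
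then $U(H)\in\Ran P_i$ whenever $\alpha_i(H)=0$, because $K_i$ then fixes $e^Ho$.

Identify $K/Z$ with $G/Q$, where $Q=ZAN$ is the minimal parabolic subgroup. Then
$Q_i=K_iQ$ is parabolic, and $\Ran P_i$ consists of the functions pulled back from
$G/Q_i$. Let $s_{i_1}\cdots s_{i_n}$ be a reduced word for the longest element of
the Weyl group. The Bruhat decomposition gives $G=Q_{i_1}\cdots Q_{i_n}$, so the
product map
\begin{equation}\label{eq:BS}
 K_{i_1}\times\dots\times K_{i_n}\longrightarrow K/Z
\end{equation}
is onto. Applied to $G_I$, this shows that $\Ran P_I=\bigcap_{i\in I}\Ran P_i$. In
particular, a function fixed by every $P_i$ is constant.

Put $e_i=\alpha_i/|\alpha_i|$ and $c_{ij}=-\ip{e_i}{e_j}\ge0$ for $i\ne j$.

\begin{theorem}[Angle theorem]\label{thm:angle}
For $i\ne j$ one has $\|P_iP_j-P_{\{i,j\}}\|\le c_{ij}$.
\end{theorem}

\begin{proof}
The three projections act separately on each coset of $K_{\{i,j\}}$. We may
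therefore replace $G$ by $G_{\{i,j\}}$ and assume $r=2$. Let $V_1,V_2$ be the
spaces of mean-zero functions in $\Ran P_1,\Ran P_2$. Let $s$ be the norm of
$P_1:V_2\to V_1$, and suppose that $s>c_{12}$.

The map \eqref{eq:BS} is real analytic and onto, and its domain is connected. By
Sard's theorem it is a submersion somewhere, hence almost everywhere. Thus
$P_{i_1}\cdots P_{i_n}$ is convolution with an integrable function, and is
compact. It is a factor of a power of the self-adjoint operator $P_1P_2P_1$,
which is therefore compact as well. Consequently the nonnegative form
\[
 b(u_1,u_2)=s\|u_1\|^2+s\|u_2\|^2-2\ip{u_1}{u_2}\qquad\text{on }V_1\times V_2
\]
has a nonzero finite-dimensional null space
\[
 S=\{(u_1,u_2):P_1u_2=su_1,\ P_2u_1=su_2\}.
\]
This space is $K$-invariant, so its elements are smooth.

Consider the linear functions $\ell_{X,Y}(k)=\ip X{\Ad(k)Y}$, with $X\in\fp$ and
$Y\in\fa$. They satisfy $P_i\ell_{X,Y}=\ell_{X,p_iY}$. On their span, the
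eigenvalues of $P_1P_2P_1$ and of $P_2P_1P_2$ are therefore $0$ and $c_{12}^2$.
Since $s>c_{12}$, both components of an element of $S$ are orthogonal to every
linear function.

Now let $\fg$ act on $C^\infty(G/Q)$ by the vector fields of the left action. This
action preserves the smooth functions in $\Ran P_i$. The Jacobian formula for the
action of $G$ on $K/Z$ shows that the divergence of $X\in\fp$ is $\pm\ell_{X,h}$.
Hence $Xu_1$ and $Xu_2$ have mean zero for $u=(u_1,u_2)\in S$. That is,
$Xu\in V_1\times V_2$.

Let $(X_a)$ and $(E_b)$ be orthonormal bases of $\fp$ and $\fk$. For smooth $f,f'$
on $G/Q$ we have the pointwise identity
\begin{equation}\label{eq:null}
 \sum_a(X_af)(X_af')=\sum_b(E_bf)(E_bf').
\end{equation}
Indeed, the tensor $\sum X_a\otimes X_a-\sum E_b\otimes E_b$ is $\Ad G$-invariant,
so it suffices to check \eqref{eq:null} at the base point. There the cotangent
space is $\mathfrak q^\perp=\mathfrak n$, on which the invariant form vanishes.

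For $u\in S$, identity \eqref{eq:null} gives
\[
 \sum_ab(X_au)=\sum_bb(E_bu)=0,
\]
because $E_bu\in S$. As $b\ge0$, we conclude that $X_au\in S$. So $S$ is a
finite-dimensional $\fg$-module, and each $X\in\fp$ acts on it diagonalizably with
real eigenvalues. The flow of $X$ preserves the supremum norm, so these
eigenvalues are zero. Thus $\fp$ acts trivially, and so does $\fk=[\fp,\fp]$. The
elements of $S$ are then constant. They have mean zero, so $S=0$, a contradiction.
\end{proof}

The linear functions show that the bound is attained.

\begin{corollary}[An invariant cone]\label{cor:cone}
The closed convex cone
\[
 \cC=\{(v,Y)\in\cH\times\fa:\ \|v-P_iv\|\le\ip Y{e_i}\ \text{ for }i=1,\dots,r\}
\]
is mapped into itself by each projection $\widehat P_I=(P_I,p_I)$.
\end{corollary}

\begin{proof}
By the theorem on alternating projections, $\widehat P_I$ is a strong limit of
products of the $\widehat P_j$, $j\in I$. So let $I=\{j\}$. The $j$th condition
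then holds trivially. For $i\ne j$ we have
$\ip{p_jY}{e_i}=\ip Y{e_i}+c_{ij}\ip Y{e_j}$, and it suffices to prove
\begin{equation}\label{eq:osc}
 \|(1-P_i)P_jv\|\le\|v-P_iv\|+c_{ij}\|v-P_jv\| .
\end{equation}
Put $v'=(P_j-P_{\{i,j\}})v$ and $y=(1-P_i)P_jv=(1-P_i)v'$. By
Theorem~\ref{thm:angle}, the operator $R=P_jP_iP_j$ satisfies $0\le R\le c_{ij}^2$
on $\Ran(P_j-P_{\{i,j\}})$. Since $\|y\|^2=\ip{(1-R)v'}{v'}$ and $P_jy=(1-R)v'$,
\[
 \|(1-P_j)y\|^2=\ip{R(1-R)v'}{v'}\le c_{ij}^2\|y\|^2 .
\]
Now \eqref{eq:osc} follows from
$\|y\|^2=\ip y{v-P_iv}-\ip{(1-P_j)y}{v-P_jv}$.
\end{proof}

\section{Variational and centering tools}\label{sec:center}

\subsection{Projection onto a cone}

Let $z_+$ denote the point nearest to $z$ in a closed convex cone of a Euclidean
space. Then
\begin{equation}\label{eq:moreau}
 \ip{z_+}{z-z_+}=0,\qquad \ip y{z-z_+}\le0\quad\text{for every $y$ in the cone}.
\end{equation}
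It follows that $|z_+-z'_+|^2\le\ip{z_+-z'_+}{z-z'}$. Taking difference quotients
of a locally $H^1$ map $z$, we obtain
\begin{equation}\label{eq:firm}
 \ip{Dz_+}{Dz-Dz_+}\ge0\qquad\text{almost everywhere}.
\end{equation}
We write $\cW_H(\cdot,\cdot)$ for the bilinear form associated with \eqref{eq:e}.

\begin{lemma}\label{lem:W}
Let $H$ lie in the open chamber, let $Y\in\fa$, and let $Y_+$ be the projection of
$Y$ onto $\fa^+$. Then $\cW_H(Y_+,Y-Y_+)\ge0$.
\end{lemma}

\begin{proof}
We have $Y-Y_+=-\sum t_i\alpha_i$, where $t_i\ge0$ and $t_i=0$ unless
$\alpha_i(Y_+)=0$. So it suffices to show that $\cW_H(Y_+,\alpha_i)\le0$ when
$\alpha_i(Y_+)=0$. Roots proportional or orthogonal to $\alpha_i$ contribute
nothing. The other positive roots form pairs $\alpha,s_i\alpha$ with
$\ip\alpha{\alpha_i}>0$. Such a pair contributes
\[
 m_\alpha\,\alpha(Y_+)\ip\alpha{\alpha_i}
 \bigl(\sinh^{-2}\alpha(H)-\sinh^{-2}(s_i\alpha)(H)\bigr),
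\]
which is nonpositive because $\alpha(H)\ge(s_i\alpha)(H)>0$.
\end{proof}

\subsection{A center adapted to the density}

\begin{theorem}[Adapted center]\label{thm:center}
For every density $\sigma$ on $M$ there is $g\in G$ such that
$\mu_1(\sigma)\le\min\{\lambda(\sigma_g),\nu(\sigma_g)\}$.
\end{theorem}

\begin{proof}
An invariant function has the same integral against $\sigma\circ g$ and
$\sigma_g$. Hence $\mu_1(\sigma)\le\nu(\sigma_g)$ for every $g$. It remains to treat
$\lambda$, and we may assume $\mu_1(\sigma)>0$.

Fix a continuous, positive, integrable, invariant function $\gamma$ on $M$, and an
integer $n$ so large that $\tau=\sigma1_{B_n(o)}$ has positive mass. For $X\in\fp$
put $\sigma^X=\sigma\circ e^X$ and $\tau^X=\tau\circ e^X$. On the maps $F=F_\Phi$
that belong to $H^1_{\rm loc}$ consider
\[
 a_X(F)=\int|\nabla F|^2(\sigma^X+\gamma/n),\qquad b_X(F)=\int|F|^2\tau^X,\qquad
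 \lambda_n(X)=\inf\frac{a_X}{b_X}.
\]

\emph{Step 1: positive ground states.}
Each $F$ has mean zero on every ball about $o$. So $a_X$ controls the $H^1$ norm
on such balls, and the infimum is attained by Rellich's theorem. Call a nonzero
minimizer $F_\Phi$ \emph{positive} if $\Phi\in\fa^+$ almost everywhere.

Let $F_\Phi$ be any minimizer, and let $q=a_X-\lambda_n(X)b_X\ge0$. By
\eqref{eq:firm} and Lemma~\ref{lem:W}, we have $e(\Phi_+)\le e(\Phi)$. Together
with \eqref{eq:moreau}, they also give
\[
 q(F_{\Phi_+})\le q(F_{\Phi_+},F_\Phi)=0 .
\]
At least one of $\Phi_+$ and $(-\Phi)_+$ is nonzero, and it gives a positive
minimizer. The minimizers, together with $0$, form the null space of $q$, and the
cone $\fa^+$ contains no line. Hence a convex combination of positive minimizers
is again a positive minimizer.

\emph{Step 2: dependence on $X$.}
Let $\Gamma(X)\subset\fp$ be the convex hull of the vectors $\int F\tau^X$, where
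$F$ is a positive minimizer with $b_X(F)=1$. We claim that $\Gamma$ has compact
graph over compact sets.

By truncation and cutoff, $\lambda_n(X)$ is an infimum over compactly supported
maps. It is therefore upper semicontinuous in $X$. Let $X_j\to X$, and let $F_j$
be corresponding normalized positive minimizers. A subsequence converges weakly
in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to some $F$. The weights converge
boundedly and in measure. Thus $b_X(F)=1$,
\[
 a_X(F)\le\liminf a_{X_j}(F_j)\le\lambda_n(X),\qquad
 \int F_j\tau^{X_j}\to\int F\tau^X .
\]
The claim follows, since convex hulls in $\fp$ require at most $m+1$ points.

\emph{Step 3: a zero of $\Gamma$.}
A superscript $l$ denotes the component in the $l$th irreducible factor. Two
vectors $Y,H$ in the chamber of an irreducible root system satisfy
$\ip YH\ge c|Y||H|$, because the fundamental weights have positive mutual inner
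products.

Let $\log:M\to\fp$ be the inverse of the exponential map at $o$. It is
$1$-Lipschitz, so $|\log x+X|\le n$ on the support of $\tau^X$. If $F$ is positive
and $|X^l|=R$, then on this support
\[
 \ip{F^l(x)}{X^l}\le n|F^l(x)|-\ip{F^l(x)}{(\log x)^l}
 \le\bigl(n-c(R-n)\bigr)|F^l(x)|\le0,
\]
provided $R$ is large. Let $\mathcal B=\{X:|X^l|\le R\text{ for all }l\}$. Apply
Kakutani's theorem, on the product of $\mathcal B$ with a large ball, to
\[
 (X,Y)\longmapsto\{\operatorname{proj}_{\mathcal B}(X+Y)\}\times\Gamma(X).
\]
We obtain $X_n$ and $Y\in\Gamma(X_n)$ with $Y$ in the outer normal cone of
$\mathcal B$ at $X_n$. The preceding inequality forces $Y=0$.

Thus some minimizer $F$ satisfies $\int F\tau^{X_n}=0$. Since $\tau\le\sigma$, we
have $b_{X_n}(F)\le\sum_a\Var_{\sigma^{X_n}}\ip F{X_a}$, where $(X_a)$ is an
orthonormal basis of $\fp$. Therefore
\begin{equation}\label{eq:lambdan}
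 \mu_1(\sigma)\le\lambda_n(X_n).
\end{equation}

\emph{Step 4: the limit.}
Testing \eqref{eq:lambdan} with $\Phi(H)=H$ gives
\[
 \mu_1(\sigma)\int_{B_n(o)}d(x,e^{X_n}o)^2\sigma\le m\Bigl(|\sigma|+\int\gamma\Bigr).
\]
So $(X_n)$ is bounded, and a subsequence converges to some $X$. Now test
\eqref{eq:lambdan} with a fixed admissible $\Phi$ and let $n\to\infty$. The
functions $|F_\Phi|^2$ and $|\nabla F_\Phi|^2$ are bounded and invariant, so we
obtain $\mu_1(\sigma)\le\lambda(\sigma_g)$ with $g=e^X$.
\end{proof}

\section{Comparison of the angular modes}\label{sec:comp}

Call a family $\mathbf c=(c_I)_{I\ne\emptyset}$ of nonnegative measurable
functions on $\fa^+$ a \emph{minorant} if, for almost every $H$,
\begin{equation}\label{eq:minorant}
 \cE_H(v)\ge\sum_Ic_I(H)\|v-P_Iv\|^2\qquad\text{for all }v\in C^\infty(K/Z).
\end{equation}
Define $\lambda_{\mathbf c}(\sigma)$ in the same way as $\lambda(\sigma)$, with
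$\cW_H(\Phi)$ replaced by $\sum_Ic_I(H)|\Phi-p_I\Phi|^2$.

\begin{theorem}[Angular comparison]\label{thm:comp}
If $\sigma$ is an invariant density and $\mathbf c$ is a minorant, then
\[
 \mu_1(\sigma)\ge\min\{\lambda_{\mathbf c}(\sigma),\nu(\sigma)\}.
\]
\end{theorem}

\begin{proof}
Decompose $u\in C_c^\infty(M)$ into its $K$-isotypic components. The decomposition
is orthogonal for both forms in \eqref{eq:mu}, and the invariant component is
controlled by $\nu(\sigma)$. Each other component corresponds to a map
$U:\fa^+\to\cH'$. Here $\cH'$ is a finite-dimensional space of mean-zero functions
that is preserved by all the $P_I$.

Let $\mathcal U$ be the space of compactly supported Lipschitz maps
$U:\fa^+\to\cH'$ such that $U\in\Ran P_i$ on the $i$th wall for all $i$ and
\[
 a(U)=\int\Bigl(\|DU\|^2+\sum_Ic_I\|U-P_IU\|^2\Bigr)\sigma J<\infty .
\]
Put $b(U)=\int\|U\|^2\sigma J$ and $\mu'=\inf_{\mathcal U}a/b$. By
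\eqref{eq:polar} and \eqref{eq:minorant}, it suffices to prove
$\mu'\ge\lambda_{\mathbf c}(\sigma)$. Set $q=a-\mu'b$, which is nonnegative on
$\mathcal U$. We use the same letters for the corresponding forms on $\fa$-valued
maps.

Given $U\in\mathcal U$, project $z=(U,0)$ pointwise onto the cone
$\cC\cap(\cH'\times\fa)$, and write $z_+=(v,\Phi)$. By Corollary~\ref{cor:cone},
$\widehat P_Iz_+$ lies in this cone. Hence \eqref{eq:moreau} gives
\begin{equation}\label{eq:PI}
 \ip{(1-\widehat P_I)z_+}{z-z_+}\ge0 .
\end{equation}
In particular $|(1-\widehat P_I)z_+|\le|(1-\widehat P_I)z|$. So $v\in\mathcal U$,
and $\Phi$ is admissible with finite energy. Adding \eqref{eq:firm},
\eqref{eq:PI} and the equality in \eqref{eq:moreau}, we find
\[
 q(v)+q(\Phi)\le q(v,U)\le q(v)+\tfrac14q(U).
\]
The last step is the inequality $q(v-\frac12U)\ge0$. Therefore
\begin{equation}\label{eq:dom}
 \bigl(\lambda_{\mathbf c}(\sigma)-\mu'\bigr)b(\Phi)\le\tfrac14q(U).
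\end{equation}

We claim that $|\Phi|\ge c'\|U\|$ pointwise, with $c'=c'(\cH')>0$. By homogeneity
and compactness, it is enough to see that $\Phi=0$ forces $U=0$. If $\Phi=0$,
then $v$ is fixed by every $P_i$ and has mean zero, so $z_+=0$. But
$(U,Nh)\in\cC$ for large $N$, and \eqref{eq:moreau} then gives $\|U\|^2\le0$.

Applying \eqref{eq:dom} along a sequence with $b(U)=1$ and $q(U)\to0$ finishes the
proof.
\end{proof}

Every space has a simple minorant. The Poincar\'e inequality on the sphere
$K_i/(Z\cap K_i)$ gives $\cE_{\alpha_i}(v)+\cE_{2\alpha_i}(v)\ge c\|v-P_iv\|^2$,
where the second term is absent if $2\alpha_i$ is not a root. So for each
$R_0\ge1$ there is $\eps_0>0$ such that
\begin{equation}\label{eq:crude}
 c_{\{i\}}=\eps_01_{\{\alpha_i\le R_0\}},\qquad c_I=0\quad(|I|\ge2)
\end{equation}
is a minorant. In type $A$ there is a minorant that loses nothing.

\begin{proposition}[An exact minorant]\label{prop:A}
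Under the hypothesis of Theorem~\ref{thm:sym}, there is a minorant such that
$\sum_Ic_I(H)|Y-p_IY|^2=\cW_H(Y)$ for all $Y\in\fa$.
\end{proposition}

\begin{proof}
Both $\cE_H$ and $\cW_H$ are sums over the irreducible factors, so we treat one
factor at a time.

In rank one, $\cE_H$ is the Dirichlet form of a geodesic sphere. Its first nonzero
eigenvalue is attained on the linear functions \cite{AS}, and it equals
$\sum_\alpha m_\alpha|\alpha|^2\sinh^{-2}\alpha(H)$. Take $c_{\{1\}}(H)$ to be this
number.

Now let the root system be $A_{n-1}$, with positive roots $H_a-H_b$ for $a<b$. Put
$w_{ab}=\sinh^{-2}(H_a-H_b)$, and set $w_{ab}=0$ if $a=0$ or $b=n+1$. Since
$\sinh^{-2}$ is convex and decreases to zero,
\[
 d_{ab}:=w_{ab}-w_{a-1,b}-w_{a,b+1}+w_{a-1,b+1}\ge0,\qquad
 w_{ab}=\sum_{a'\le a,\ b'\ge b}d_{a'b'} .
\]
Let $I=I(a,b)=\{a,\dots,b-1\}$, and let $\Sigma_I^+$ be the set of positive roots
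of $G_I$. Then
\[
 \cE_H=\sum_{a<b}d_{ab}\sum_{\alpha\in\Sigma_I^+}\cE_\alpha,\qquad
 \cW_H(Y)=\sum_{a<b}d_{ab}\sum_{\alpha\in\Sigma_I^+}m_\alpha\alpha(Y)^2 .
\]
The first inner sum is the Casimir form of $K_I$ on the fibers $K_I/(Z\cap K_I)$.
The second equals $\gamma_I|Y-p_IY|^2$, where $\gamma_I$ is the Casimir eigenvalue
of $K_I$ on $\fp_I=\fp\cap\operatorname{Lie}G_I$. So $c_I=d_{ab}\gamma_I$ is the
required minorant once we know that $\gamma_I$ is the smallest nonzero eigenvalue
on the fiber.

Let $N=|I|+1$. For $N=2$ the fiber is a round sphere and the claim is clear. Let
$N\ge3$.

In the real case the fiber is $\mathrm{SO}(N)$ modulo its diagonal sign matrices.
The representation of highest weight $(l_1,l_2,\dots)$ has Casimir eigenvalue
proportional to $\sum_jl_j(l_j+N-2j)$. If $l_1\ge2$, this is at least $2N$, which
is the value on $\fp_I=\operatorname{Sym}^2_0\R^N$. The other nontrivial
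representations occur in $\bigwedge^k\C^N$ with $0<k<N$, and these contain no
vector fixed by the sign matrices.

In the remaining cases $K_I$ is locally $\mathrm{SU}(N)$, $\mathrm{Sp}(N)$ or
$F_4$, and $Z\cap K_I$ contains a maximal torus. A representation occurring on the
fiber therefore has its highest weight in the root lattice. If this weight is
nonzero, it dominates the highest short root, which is the highest weight of
$\fp_I\otimes\C$. The Casimir eigenvalue increases along the dominance order, so
it is at least $\gamma_I$.
\end{proof}

\section{Proof of the symmetrization theorem}\label{sec:sym}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Theorem~\ref{thm:comp}, Proposition~\ref{prop:A} and \eqref{eq:trivial} give
\begin{equation}\label{eq:exact}
 \mu_1(\sigma)=\min\{\lambda(\sigma),\nu(\sigma)\}\qquad\text{for every invariant }\sigma .
\end{equation}
Together with Theorem~\ref{thm:center}, this proves $\mu_1(\sigma)\le\mu_1(\sigma_g)$.

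Consequently $\bar\mu(V)>0$ has a maximizing sequence $\sigma_j$ of invariant
densities. Using the truncations of $\Phi(H)=H$ in \eqref{eq:trivial}, we get
\[
 \mu_1(\sigma_j)\int d(o,x)^2\sigma_j\le mV .
\]
So the sequence is tight. A subsequence converges weak-$*$ in $L^\infty$ to an
invariant density $\sigma$ of mass $V$. For fixed $u\in C_c^\infty(M)$, the
numerator and the denominator in \eqref{eq:mu} both converge. Hence
$\mu_1(\sigma)\ge\limsup\mu_1(\sigma_j)=\bar\mu(V)$.
\end{proof}

\section{Proof of the large-volume theorem}\label{sec:large}

In this section $r\ge2$ and $\Lambda=\Lambda(M)$.

\subsection{The upper bound}

Let $\Pi:\fa\to\Delta$ be the nearest-point projection.

\begin{lemma}\label{lem:Pi}
If $h(y)\ge1$ and $\alpha_i(y)\le0$, then $\Pi y\in\Delta_i$.
\end{lemma}

\begin{proof}
Write $y-\Pi y=th-\sum_jt_j\alpha_j$, where $t_j\ge0$ and $t_j=0$ unless
$\Pi y\in\Delta_j$. Pairing with $h$ shows that $t\ge0$. If $\Pi y\notin\Delta_i$,
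then $t_i=0$, and pairing with $\alpha_i$ gives
$\alpha_i(y)\ge\alpha_i(\Pi y)>0$, a contradiction.
\end{proof}

For $x\in\Delta$ and $0<\eps<1$, let $\kappa_x$ be the probability measure on
$\Delta$ with density proportional to $\exp(-|\cdot-x|^2/2\eps^2)$. For
$f\in H^1(\Delta)$ put
\[
 \bar f(x)=\int f\,d\kappa_x,\qquad \Gamma_f(x)=\int|\nabla f|^2\,d\kappa_x .
\]

\begin{lemma}\label{lem:smooth}
One has $\Var_{\kappa_x}f\le\eps^2\Gamma_f(x)$ and $|\nabla\bar f|^2\le\Gamma_f$. If
$f=0$ on $\Delta_i$, then $\bar f^{\,2}\le C\eps^2\Gamma_f$ on $\Delta_i$.
\end{lemma}

\begin{proof}
The first assertion is the Brascamp--Lieb inequality \cite{BL} for a Gaussian
restricted to a convex set. For a unit vector $e$ tangent to $\Delta$ we have
$\partial_e\bar f(x)=\eps^{-2}\operatorname{Cov}_{\kappa_x}(f,\ip e\cdot)$. So the
second assertion follows from the first by Cauchy--Schwarz.

Let $x\in\Delta_i$. The simplex $S=x+\eps(\Delta-x)$ has a face in $\Delta_i$, and
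the density of $\kappa_x$ on $S$ is comparable to $\eps^{1-r}$. Hence
$\kappa_x(S)\ge c$, and the scaled Friedrichs inequality gives
$\int_Sf^2d\kappa_x\le C\eps^2\Gamma_f(x)$. Combining this with the variance bound
proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:upper}
$\limsup_{V\to\infty}(\log V)^2\bar\mu(V)\le\Lambda$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:center}, it suffices to bound
$\min\{\lambda(\sigma),\nu(\sigma)\}$ for an invariant density of mass $V=e^T$. Let
$\beta$ be the distribution of $y=H/T$ under the probability measure $\sigma/V$.
Fix $0<\delta<1/4$. Since $\sigma\le1$ and $J\le e^h$,
\begin{equation}\label{eq:inner}
 \beta\{h<1-\delta\}\le CT^re^{-\delta T}.
\end{equation}
Choose $y_0\in\fa$ and $\eta>0$ with $h(y_0)=\delta$ and $\alpha_i(y_0)=\eta$ for
all $i$. Put
\[
 \chi(y)=\Pi\Bigl(\frac{y-y_0}{1-2\delta}\Bigr).
\]
This map has Lipschitz constant at most $(1-2\delta)^{-1}$. By Lemma~\ref{lem:Pi},
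\begin{equation}\label{eq:chi}
 h(y)\ge1-\delta,\quad\alpha_i(y)\le\eta\quad\Longrightarrow\quad\chi(y)\in\Delta_i .
\end{equation}
The mixture $\int\kappa_{\chi(y)}\,d\beta(y)$ has a smooth positive density $w$,
with $c_\eps\le w\le C_\eps$. By \eqref{eq:Lambda}, one of $\nu_\Delta(w)$ and
$\lambda_\Delta(w)$ is at most $\Lambda$.

Suppose first that $\nu_\Delta(w)\le\Lambda$, and take a minimizer $f$ with
$\Var_wf=1$. By Lemma~\ref{lem:smooth},
\[
 \int|\nabla(\bar f\circ\chi)|^2d\beta\le\frac\Lambda{(1-2\delta)^2},\qquad
 \Var_\beta(\bar f\circ\chi)\ge1-\eps^2\Lambda .
\]
For small $\eps$ this gives
$T^2\nu(\sigma)\le\Lambda(1-2\delta)^{-2}(1-\eps^2\Lambda)^{-1}$.

Suppose next that $\lambda_\Delta(w)\le\Lambda$. Take a minimizer $\Phi$ with
$\int|\Phi|^2w=1$, and put $\Theta=\bar\Phi\circ\chi$. Lemma~\ref{lem:smooth},
applied to each component, gives
\[
 \int|D\Theta|^2d\beta\le\frac\Lambda{(1-2\delta)^2},\qquad
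 \int|\Theta|^2d\beta\ge1-\eps^2\Lambda,\qquad |\Theta|\le C_\eps .
\]
Let $R(y)=\sum_{i:\,\alpha_i(y)\le\eta}|\alpha_i(\Theta(y))|$. By \eqref{eq:chi},
the last part of Lemma~\ref{lem:smooth}, and \eqref{eq:inner},
\[
 \int R^2\,d\beta\le C\eps^2+C_\eps T^re^{-\delta T}.
\]
The map $\Psi(H)=A_{\eta T}(H)\Theta(H/T)$ is admissible. By \eqref{eq:A1} and
\eqref{eq:A2},
\[
 |\Psi|\ge|\Theta|-CR,\qquad T|D\Psi|\le|D\Theta|+CR/\eta,\qquad
 \cW_H(\Psi)\le C_\eps e^{-\eta T}.
\]
Therefore, uniformly in $\sigma$ as $T\to\infty$,
\[
 T^2\lambda(\sigma)\le
 \Bigl(\frac{(1-2\delta)^{-1}\sqrt\Lambda+C\eps/\eta}{1-C\eps}\Bigr)^2+o(1).
\]
In both cases, let $T\to\infty$, then $\eps\to0$, and finally $\delta\to0$.
\end{proof}

\subsection{The lower bound}

Fix $w$, on which constants may now depend. The set $\Omega_{T,w}$ in
\eqref{eq:OmegaT} is the exponential image of a star-shaped subset of $\fp$ with a
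positive Lipschitz radial function. It is therefore a Lipschitz domain.

Write $H=(T+t)x$, with $x\in\Delta$ and $-T<t<\log w(x)$. Let $\beta_T$ be the
normalized measure $J\,dH$ on this set. Then $d\beta_T=a_T\,dx\,dt$, where
\[
 a_T(x,t)=c_T\Bigl(1+\frac tT\Bigr)^{r-1}e^t
 \prod_{\alpha\in\Sigma^+}\bigl(1-e^{-2(T+t)\alpha(x)}\bigr)^{m_\alpha}.
\]
Dominated convergence and $\int w=1$ show that $c_T\to1$. In particular,
\begin{equation}\label{eq:vol}
 |\Omega_{T,w}|\asymp T^{r-1}e^T,
\end{equation}
and $a_T\to e^t$ locally uniformly for $x$ in the interior of $\Delta$.

\begin{lemma}[Reduction to the simplex]\label{lem:limit}
Let $f_T$ be scalar or $\fa$-valued Lipschitz functions with
$\int|f_T|^2d\beta_T=1$ and $T^2\int|Df_T|^2d\beta_T\le C$. Along a subsequence
there is $f\in H^1(\Delta)$ such that
\[
 \int|f|^2w=1,\qquad \int fw=\lim\int f_T\,d\beta_T,\qquad
 \int|Df|^2w\le\liminf T^2\int|Df_T|^2d\beta_T .
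\]
If in addition $T^2\int_{\{\alpha_i(H)\le1\}}\alpha_i(f_T)^2\,d\beta_T\le C$, then
$\alpha_i(f)=0$ on $\Delta_i$.
\end{lemma}

\begin{proof}
Regard $f_T$ as a function of $(x,t)$. Then
\begin{equation}\label{eq:chain}
 |\partial_tf_T|\le C|Df_T|,\qquad |D_xf_T|\le(T+t)|Df_T| .
\end{equation}
Put $b=\max|\log w|$ and
$\omega_T(x)=\prod_\alpha\min\{1,T\alpha(x)\}^{m_\alpha}$. We have
$a_T\le Ce^t\omega_T$ everywhere, and $a_T\ge c\,\omega_T$ for $t\ge-b-1$. Define
\[
 g_T(x)=\int_{-b-1}^{-b}f_T(x,t)\,dt,\qquad\text{so that}\qquad
 \int_\Delta(|g_T|^2+|Dg_T|^2)\,\omega_T\le C .
\]
Since $\partial_t\log a_T\ge1$, integration by parts along each ray gives
\[
 \int|f_T(x,t)-f_T(x,\log w(x))|^2a_T\,dt\le4\int|\partial_tf_T|^2a_T\,dt .
\]
The quantity $|g_T(x)-f_T(x,\log w(x))|^2\omega_T(x)$ is at most a constant times
the same right-hand side. Hence
\begin{equation}\label{eq:ray}
 \int|f_T-g_T|^2d\beta_T=O(T^{-2}).
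\end{equation}

In the interior of $\Delta$ we have $\omega_T\to1$ locally uniformly. So a
subsequence of $g_T$ converges there, weakly in $H^1_{\rm loc}$ and strongly in
$L^2_{\rm loc}$, to some $f\in H^1(\Delta)$.

No mass is lost at $\partial\Delta$. To see this, let $x_0$ be the barycenter, and
write $x=x_0+\varrho(y-x_0)$ with $y\in\partial\Delta$. The roots are nonnegative
on $\Delta$, so $\omega_T(\varrho,y)\le C\omega_T(\varrho',y)$ for
$\frac12\le\varrho'\le\varrho\le1$. For $\varrho\ge\frac34$, the one-dimensional
Sobolev inequality then gives
\[
 (|g_T|^2\omega_T)(\varrho,y)\le
 C\int_{1/2}^{\varrho}(|g_T|^2+|Dg_T|^2)\,\omega_T\,d\varrho' .
\]
Thus $\int_{\{\varrho>1-\delta\}}|g_T|^2\omega_T\le C\delta$ uniformly in $T$. The
$x$-marginal of $\beta_T$ is at most $C\omega_T$ and converges locally uniformly to
$w$. With \eqref{eq:ray}, this proves the first two assertions.

By \eqref{eq:ray}, $f_T(x,t)\to f(x)$ in $L^2$ on compact subsets of
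$\{x\notin\partial\Delta,\ t<\log w(x)\}$. On such sets, \eqref{eq:chain} and weak
lower semicontinuity bound $\iint|Df|^2e^t\,dt\,dx$ by the stated lower limit.
Exhausting by these sets and using $\int_{-\infty}^{\log w}e^tdt=w$ proves the third
assertion.

The additional hypothesis implies
$\int_{\{\alpha_i(x)\le1/T\}}\alpha_i(g_T)^2\omega_T=O(T^{-2})$. Let $E$ be a
compact subset of the relative interior of $\Delta_i$. Near $E$ use product
coordinates $(y,z)$ with $z=\alpha_i(x)$. There $\omega_T\ge c$ for $z\ge1/(2T)$. So
some $z_T\in[1/(2T),1/T]$ satisfies $\int_E\alpha_i(g_T(y,z_T))^2dy=O(1/T)$. The
gradient bound then gives
\[
 \int_E\alpha_i(g_T(y,z))^2dy\le C(T^{-1}+z)\qquad\text{for small }z\ge1/T .
\]
In the limit, $\int_E\alpha_i(f(y,z))^2dy\le Cz$ for almost every small $z$. Hence
the trace of $\alpha_i(f)$ on $\Delta_i$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
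Let $\sigma_T$ be the indicator function of $\Omega_{T,w}$, and let $\mathbf c$ be
the minorant \eqref{eq:crude}. Applying Lemma~\ref{lem:limit} to almost minimizers
gives
\begin{equation}\label{eq:liminf}
 \liminf T^2\nu(\sigma_T)\ge\nu_\Delta(w),\qquad
 \liminf T^2\lambda_{\mathbf c}(\sigma_T)\ge\lambda_\Delta(w).
\end{equation}
By Theorem~\ref{thm:comp},
\[
 \liminf_{T\to\infty}T^2\mu_1(\Omega_{T,w})\ge\min\{\lambda_\Delta(w),\nu_\Delta(w)\}.
\]
The volume of $\Omega_{T,w}$ is continuous and increasing in $T$, and its logarithm
is asymptotic to $T$ by \eqref{eq:vol}. Taking the supremum over $w$, we obtain
$\liminf(\log V)^2\mu^*(V)\ge\Lambda$. Proposition~\ref{prop:upper} and
$\mu^*\le\bar\mu$ complete the proof.
\end{proof}

\section{Proof in rank two}\label{sec:two}

Identify $\fa$ with $\C$ so that $\ker\alpha_1=\R$, $\ker\alpha_2=e^{i\theta}\R$,
and the chamber is $\{0\le\arg\le\theta\}$. Consider maps $\Phi:[0,\ell]\to\C$ with
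$\Phi(0)\in\R$ and $\Phi(\ell)\in e^{i\theta}\R$. The eigenfunctions of the
associated problem are $e^{i(\theta+\pi n)x/\ell}$, $n\in\mathbb Z$. Since
$\theta\le\pi/2$,
\begin{equation}\label{eq:1d}
 \int_0^\ell|\Phi|^2\le\frac{\ell^2}{\theta^2}\int_0^\ell|\Phi'|^2 .
\end{equation}
For constant $w$ we thus have $\lambda_\Delta=\theta^2/L^2<\pi^2/L^2=\nu_\Delta$.
The map $e^{i\theta x/L}$ shows that $\lambda_\Delta(w)\le\theta^2/L^2$ for every
$w$. Hence $\Lambda=\theta^2/L^2$.

\subsection{The polygonal domain}

\begin{proposition}\label{prop:polygon}
For large $T$ one has $\mu_1(\cP_T)\ge\Lambda/(T+C)^2$.
\end{proposition}

\begin{proof}
The domains $\cP_T$ are the $\Omega_{T,w}$ with constant $w$, up to a shift of $T$.
By \eqref{eq:liminf}, $\nu(1_{\cP_T})>\Lambda/T^2$ for large $T$. By
Theorem~\ref{thm:comp}, it remains to estimate $\lambda_{\mathbf c}$ for the
minorant \eqref{eq:crude}, with $R_0$ a large constant. We do this on each slice
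$s\Delta$, $s<T$, and discard the transversal derivative.

For $s\le R_0$, both potentials are active on the whole slice. Their sum is at
least $c|\Phi|^2$, which is more than we need.

For $s>R_0$, parametrize the slice by arclength $x\in[0,\ell]$, where $\ell=sL$. On
it, $J$ is proportional to $j=\prod(1-e^{-2\alpha})^{m_\alpha}\le1$. Let $E$ be the
energy of $\Phi$ on the slice, with weight $j$ and including the potentials. Fix
$d>0$ such that $\alpha_1\le1$ on $[0,d]$ and $\alpha_2\le1$ on $[\ell-d,\ell]$.
Let $E_1$ be the part of $E$ coming from $[0,d]$. On that interval $j$ is
comparable to a fixed positive power of $x$, so Hardy's inequality gives
\[
 \int_0^d|\Phi-\Phi(d)|^2j\le CE_1,\qquad |\alpha_1(\Phi(d))|^2\le CE_1 .
\]
The same holds at the other end.

We now build an unweighted competitor for \eqref{eq:1d}. On $[d,\ell-d]$ use the
variable $y=\int dx/j$. This preserves the Dirichlet integral and does not
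decrease the mass. It increases the length by at most $C$, because $j\ge c$ there
and $1-j\le C(e^{-cx}+e^{-c(\ell-x)})$. Replace $[0,d]$ by two intervals. On the
inner one, of length $2d$, the new map equals $\Phi(d)$. On the outer one it
interpolates linearly to $p_1\Phi(d)$. If the outer interval has sufficiently
large fixed length, its energy is at most $E_1$. Treat the other end in the same
way.

The resulting map satisfies the boundary conditions of \eqref{eq:1d} on an
interval of length at most $\ell+C$. Its energy is at most $E$, and its mass is at
least $\int|\Phi|^2j-CE$. After increasing $C$, we conclude that
\[
 \int|\Phi|^2j\le\frac{(LT+C)^2}{\theta^2}\,E .
\]
Integration over $s$ proves the proposition.
\end{proof}

\subsection{The matching upper bound}

\begin{proposition}\label{prop:twoupper}
If $T$ is large and $V\ge CTe^T$, then $\bar\mu(V)\le\Lambda/(T-C)^2$.
\end{proposition}

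\begin{proof}
By Theorem~\ref{thm:center}, it suffices to bound $\lambda(\sigma)$ for an invariant
$\sigma$ of mass $V$. Put $t=h(H)-T$. Let $x$ be the affine function with unit
gradient orthogonal to $h$ that runs from $0$ to $LT$ along $T\Delta$. There are
constants $a_i,b_i>0$ such that
\[
 \alpha_1(H)=a_1x+b_1t,\qquad \alpha_2(H)=a_2(LT-x)+b_2t .
\]
Let $\gamma=\min\{a_1,a_2\}$. Define a continuous function $\psi$ by $\psi=0$ for
$x\le0$, $\psi=\theta$ for $x\ge LT$, and
\[
 \psi'(x)^2=\kappa^2\bigl(1-e^{-\gamma\min\{x,LT-x\}}\bigr),\qquad\psi'\ge0,
\]
in between. This determines $\kappa$, and
$\theta/(LT)\le\kappa\le\theta/(LT-2/\gamma)$. Put
\[
 \Phi=e^{i\psi(x)},\qquad\Psi=A_1\Phi,\qquad\mu=\kappa^2+T^{-3}.
\]
Note that $|\alpha_1(\Phi)|\le C\kappa\max\{x,0\}$, and symmetrically for
$\alpha_2$. A positive root that is not a multiple of a simple root is at least
$c\,h$ on $\fa^+$. Such roots contribute at most $Ce^{-c\,h(H)}$ to $\cW_H(\Psi)$.

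Let $b$ be a large constant, and consider first the region $t\ge b$. If
$\alpha_1(H)\le1$ there, then $x\le0$ and $\alpha_1(\Phi)=0$. The same applies to
$\alpha_2$, so $\Psi=\Phi$ by \eqref{eq:A1}. For $0\le x\le LT$, the multiples of
$\alpha_1$ contribute at most
\[
 C\kappa^2x^2e^{-2a_1x-2b_1b}\le\tfrac12\kappa^2e^{-\gamma x}
\]
to $\cW_H(\Phi)$. They contribute nothing for $x\le0$, and at most $Ce^{-cT}$ for
$x\ge LT$. The multiples of $\alpha_2$ are handled symmetrically. By the choice of
$\psi$, we obtain $e(\Psi)\le\kappa^2+Ce^{-cT}$. Thus
\[
 e(\Psi)-\mu|\Psi|^2\le-\tfrac12T^{-3}\qquad(t\ge b).
\]

In the region $t\le b$ we use $|\alpha_i(\Phi)|\le CT^{-1}(\alpha_i(H)+|t|)$. Recall
that $\Psi=\Phi$ where $\min_i\alpha_i(H)>1$, and that $\alpha(\Psi)=0$ where
$\alpha(H)\le\frac12$. Together with \eqref{eq:A1}, these facts give
\[
 e(\Psi)-\mu|\Psi|^2\le-T^{-3}
 +CT^{-2}(1+|t|)^2\bigl(e^{-\alpha_1(H)}+e^{-\alpha_2(H)}\bigr)+Ce^{-c\,h(H)} .
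\]
We have $\sigma J\le e^{T+t}$, and the integral of $e^{-\alpha_i}$ over each slice
is bounded. So the last two terms contribute at most $CT^{-2}e^T$ to the integral
over $t\le b$. Altogether,
\[
 \int_M\bigl(e(\Psi)-\mu|\Psi|^2\bigr)\sigma\le-\tfrac12VT^{-3}+CT^{-2}e^T .
\]
This is negative once $V>2CTe^T$. Then $\lambda(\sigma)\le\mu\le\Lambda/(T-C')^2$
for a constant $C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By \eqref{eq:vol}, $|\cP_T|\asymp Te^T$. The relation $V\asymp Te^T$ means
$T=\log V-\log\log V+O(1)$. So Propositions~\ref{prop:polygon} and
\ref{prop:twoupper} give \eqref{eq:two}, both for $\mu^*$ and for $\bar\mu$.
Applying Proposition~\ref{prop:twoupper} with $T$ increased by a sufficiently
large constant gives \eqref{eq:polygon}.
\end{proof}

\section{Consequences and remaining questions}\label{sec:end}

\begin{proof}[Proof of Corollary~\ref{cor:balls}]
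The vector $h$ lies in the open chamber. So for small $\eta>0$ there is $c>0$ such
that
\[
 h(H)\le(|h|-2c)R\qquad\text{whenever }H\in\fa^+,\ |H|\le R,\ \min_i\alpha_i(H)\le\eta R .
\]
Since $|B_R|\ge c\,e^{|h|R}$, this set accounts for a fraction $O(e^{-cR})$ of the
volume of $B_R$. Outside it, the admissible map $A_{\eta R}(H)h$ is constant. By
\eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:trivial}, we get
$\mu_1(B_R)\le Ce^{-c'R}$. As $\log|B_R|\le CR$, the first assertion follows.

Theorem~\ref{thm:main} now provides large domains $\Omega=\Omega_{T,w}$ with
$\mu_1(\Omega)>\mu_1(B)$, where $|B|=|\Omega|$. Smoothing the radial function with a
uniform Lipschitz bound changes the volume and $\mu_1$ by arbitrarily little, so
we may take $\Omega$ smooth. Then
\[
 \sum_{j=1}^m\frac1{\mu_j(\Omega)}\le\frac m{\mu_1(\Omega)}<\frac m{\mu_1(B)} .
\]
In rank one, the two inequalities are the theorems of \cite{AS} and \cite{Me}.
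\end{proof}

Table~\ref{tab} lists some values of $\theta^2/L^2$. In its first row, $h_1$ and
$h_2$ are the volume growth entropies of the factors. In the other rows the
minimum of the sectional curvature is $-1$.

\begin{table}[ht]
\centering
\caption{The sharp constant in some spaces of rank two.}\label{tab}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{@{}lcc@{}}
\toprule
Space & $\theta$ & $\Lambda(M)$\\
\midrule
Product of two rank-one spaces & $\pi/2$ & $\dfrac{\pi^2h_1^2h_2^2}{4(h_1^2+h_2^2)}$\\
$\mathrm{SL}(3,\K)/\mathrm{SU}(3,\K)$, $\ k=\dim_\R\K$ & $\pi/3$ & $\dfrac{\pi^2k^2}3$\\
$\mathrm{SO}_0(2,q)/(\mathrm{SO}(2)\times\mathrm{SO}(q))$, $\ q\ge3$ & $\pi/4$
 & $\dfrac{\pi^2q^2(q-1)^2}{8\,(q^2+(q-2)^2)}$\\
\bottomrule
\end{tabular}
\end{table}

Three questions are left open. First, Theorem~\ref{thm:sym} produces a maximizing
density, and we have not shown that it is the indicator function of a domain. By
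Theorem~\ref{thm:main}, in higher rank the two suprema agree at least to leading
order for large volume. Second, Theorem~\ref{thm:center} holds in every $M$, but we
have proved the identity \eqref{eq:exact} only under the hypothesis of
Theorem~\ref{thm:sym}. Whether the relaxed problem has an invariant maximizer for
the other root systems is not decided here. Third, we have not evaluated
\eqref{eq:Lambda} in closed form when $r\ge3$.

\end{document}
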